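# Diffusion and the speed of bistable Lotka–Volterra fronts: monotone thresholds exist exactly at nonpositive speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Xiao and Zhou proved that the zero-speed set of the strongly competitive Lotka–Volterra system is a strictly decreasing threshold curve. We extend this theorem to every negative speed, by showing that the invading species always gains speed from a larger diffusivity. We also show that the extension fails at every positive speed that occurs. This disproves the conjecture that the speed is globally monotone in the diffusion ratio. Finally, we give algebraic two-sided bounds and optimal derivative bounds for the zero-speed threshold.

## 1. Introduction

Consider
$$u_t=u_{xx}+u(1-u-av),\qquad v_t=dv_{xx}+rv(1-bu-v),$$
with $d,r>0$ and $a,b>1$. In [1], $a$ and $b$ are called $k_1$ and $k_2$. There is a unique speed $c=c(d,r,a,b)$ for which a monotone front $(U,V)(x+ct)$ exists:
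$$
\begin{gathered}
U''-cU'+U(1-U-aV)=0,\qquad dV''-cV'+rV(1-bU-V)=0,\\
(U,V)(-\infty)=(0,1),\qquad (U,V)(+\infty)=(1,0),\qquad U'>0>V'.
\end{gathered}\tag{1}
$$
The species $u$ invades if $c>0$, and $v$ invades if $c<0$.

### Previous results

Ma, Xiao and Zhou [1, Theorem 1.3] proved that
$$\operatorname{sgn}c=\operatorname{sgn}\big(K(\rho,b)-a\big),\qquad \rho=d/r,\tag{2}$$
where $K(\cdot,b)$ is a continuous decreasing bijection from $(0,\infty)$ onto $(\sqrt b,b^2)$, and $K(1,b)=b$.

Kenne [2] proved this independently and showed that $K$ is smooth with $\partial_\rho K<0$. He also proved that
$$\partial_dc<0\quad\text{if } c=0,\quad\text{or if } c<0\text{ and }d\ge1.\tag{3}$$
He records the conjecture of Alzahrani, Davidson and Dodds [3] that $c$ is decreasing in $d$, and leaves global monotonicity open. The question is also raised in [4].

Explicit sign conditions in parts of the parameter space appear in [4, 5], and the limit of infinite competition is treated in [6]. In [7] the threshold is represented as a limit of iterated Gaussian integrals, without a convergence rate.

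### New results

**Theorem 1.**

(i) *If $c\le0$, then $\partial_dc<0$. If $c\ge0$, then $\partial_d(c/\sqrt d)<0$.*

(ii) *Fix $r>0$, $b>1$ and $s>0$. There is a smooth bijection*
$$K_s:\Big(\frac{s^2}{4r},\infty\Big)\to(\sqrt b,\infty),\qquad K_s'<0,$$
*such that $\operatorname{sgn}(c+s)=\operatorname{sgn}(K_s(d)-a)$. For $d\le s^2/(4r)$, one has $c>-s$ for all $a>1$.*

With diffusivities $d_1$ for $u$ and $d_2$ for $v$, the speed is $\sqrt{d_1}\,c(d_2/d_1,r,a,b)$. So (i) says that, for all parameters, the invader's speed increases strictly with its own diffusivity. It removes the restriction $d\ge1$ from (3). Part (ii) extends (2) to all negative speeds.

**Theorem 2.** *The speed is not globally decreasing in $d$.*

(i) *For $(r,a,b)=(1,\frac76,\frac52)$,*
$$c\big|_{d=2/7}=\frac5{\sqrt{84}}<\frac{\sqrt6}4=c\big|_{d=15/2}.$$

(ii) *Let $r>0$ and $1<a<\sqrt b$ be arbitrary. Define $z\in(0,1)$ by $3z^2-2z^3=a^2/b$, and put $c_\infty=2\sqrt{1-z}$. Then $c\to c_\infty$ as $d\to\infty$, and there is $\gamma>0$ such that*
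$$c^2<c_\infty^2-\gamma d^{-1/3}\qquad\text{for all large }d.$$
*In particular, $\partial_dc>0$ at arbitrarily large values of $d$.*

(iii) *For every $\sigma\in(0,2)$, $r>0$ and $a>1$, there are $b>1$ and $d_1<d_2$ with*
$$c(d_1,r,a,b)<\sigma<c(d_2,r,a,b).$$

Since $c<2$ always, (2) and Theorem 1 cover exactly the speeds at which a decreasing threshold exists for all parameters. We do not determine the sign of $\partial_dc$ at every point of the region $c>0$.

The last theorem makes (2) quantitative. For $\sqrt b<a<b^2$, let $\rho_*(a,b)$ be the value of $d/r$ at which $c=0$.

**Theorem 3.**

(i) *If $a\ne b$, then $\rho_*(a,b)$ lies strictly between*
$$\frac{b^2+2a-3(ab)^{2/3}}{a^2+2b-3(ab)^{2/3}}\qquad\text{and}\qquad\frac{b^2+2a-3\max(a,b)}{a^2+2b-3\max(a,b)}.$$

(ii) *For $0<\rho<1$ and $b>1$, let $K^+$ be the larger root of $\rho t^2+(1-3\rho)t=b^2-2\rho b$. Then*
$$\tfrac59K^+<K(\rho,b)<K^+.$$

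(iii) *Put $X=-\partial\log K/\partial\log\rho$ and $Y=\partial\log K/\partial\log b$. For all $\rho>0$ and $b>1$,*
$$0<X<\min\{1-\tfrac12Y,\;Y-\tfrac12\}.$$
*Hence $0<X<\frac12$ and $\frac12<Y<2$. These four constants are optimal.*

For example, (i) gives $0.117<\rho_*(20,10)<0.223$, whereas (2) gives only $\rho_*<1$. The case $\rho>1$ of (ii) is obtained by exchanging the species. The inequality $X>0$ in (iii) is due to Kenne.

## 2. Preliminaries

Throughout, $p=U'>0$ and $q=-V'>0$. Besides (2) and (3), we use the following known facts.

**(P1)** (See [8], and also [2, 4].) The front is unique up to translation. It converges exponentially at both ends, together with its derivatives. Moreover $\partial_ac<0<\partial_bc$, and
$$c(d,r,a,b)=-\sqrt{dr}\;c(1/d,1/r,b,a).\tag{4}$$

**(P2)** [2, Theorem 2.4] The speed is smooth in the parameters. With the normalization $U(0)=\frac12$, the difference between the front and any fixed front is a smooth function of the parameters with values in $H^2(\mathbb R)^2$.

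**(P3)** (Fisher–KPP.) For $g>0$, the equation $W''-cW'+W(g-W)=0$ has a bounded, nonnegative, nondecreasing, nonconstant solution only if $c\ge2\sqrt g$.

We also need the standard tail behaviour. Let $\lambda,\mu,\nu$ be the positive roots of
$$\lambda^2-c\lambda=a-1,\qquad d\mu^2+c\mu=r(b-1),\qquad \nu^2+c\nu=1.$$
Each equation in (1) can be read as a scalar linear equation with an exponentially convergent coefficient. Hence
$$p/U\to\lambda\quad(x\to-\infty),\qquad q/V\to\mu\quad(x\to+\infty).\tag{5}$$
The convergence is exponential, and the derivatives of these two ratios decay exponentially. The stable eigenvalues at $(1,0)$ are $-\mu$ and $-\nu$, so
$$p,\,p'=O(e^{-\kappa x})\quad(x\to+\infty)\qquad\text{for every }\kappa<\min(\mu,\nu).\tag{6}$$

Finally, $w=U'/U-c/2$ satisfies
$$w'=-w^2+\tfrac14c^2-1+aV+U,\qquad w(-\infty)=\lambda-\tfrac c2>0.\tag{7}$$

**Lemma 4.** *We have $-2\sqrt{dr}<c<2$. Moreover, $c\to-2\sqrt{dr}$ as $a\to\infty$.*

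*Proof.* By (4), it suffices to show that $c<2$ and that $c\to2$ as $b\to\infty$.

If $c\ge2$, then (7) gives $w'>0$ at any zero of $w$. So $w>0$ everywhere, which gives $U'>U$. This contradicts boundedness.

As $b\to\infty$, the speed increases to some $\bar c\le2$. Normalize by $U(0)=\frac12$. By the first equation of (1), a subsequence of the profiles $U$ converges in $C^1_{\rm loc}$ to some $\bar U$. Testing the second equation against nonnegative functions in $C_c^\infty$ shows that $bUV$ is bounded in $L^1_{\rm loc}$. Thus $\bar U''-\bar c\bar U'+\bar U(1-\bar U)=0$ with $\bar U(0)=\frac12$, and (P3) gives $\bar c\ge2$. ∎

## 3. Proof of Theorem 1(i)

The main step is the following.

**Proposition 5.** *If $c<0$ and $d\le1$, then $\partial_dc\ne0$.*

The proof combines an infinitesimal analogue of the crossing argument in [1] with a new nonlinear Lyapunov function, (11) below.

*Proof.* Put $s=-c>0$ and suppose that $\partial_dc=0$. Let $\dot U=\partial_dU$ and $\dot V=\partial_dV$. By (P2), these functions and their first derivatives tend to zero at $\pm\infty$, and
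$$
\begin{aligned}
\dot U''+s\dot U'+(1-2U-aV)\dot U-aU\dot V&=0,\\
d\dot V''+s\dot V'+r(1-2V-bU)\dot V-rbV\dot U&=q'.
\end{aligned}\tag{8}
$$
Define
$$\eta=-\frac{\dot U}{p},\qquad \zeta=\frac{\dot V}{q},\qquad \delta=\zeta-\eta,$$
$$F=e^{sx}p^2\eta',\qquad G=q^2\big(d\zeta'-\tfrac12\big).$$
The pair $(p,-q)$ solves the homogeneous version of (8). Using this, we obtain
$$(p^2\eta')'+sp^2\eta'=-aUpq\,\delta,\qquad d(q^2\zeta')'+sq^2\zeta'=rbVpq\,\delta+qq'.$$
Equivalently,
$$F'=-ae^{sx}Upq\,\delta,\qquad G'=rbVpq\,\delta-sq^2\zeta'.\tag{9}$$

**Step 1: behaviour at infinity.** We claim that
$$G(-\infty)=0,\qquad F(+\infty)=0,\qquad G>0\text{ near }+\infty,\qquad \eta'(-\infty)=0.\tag{10}$$

The first statement follows from $G=d(\dot V'q-\dot Vq')-q^2/2$.

For the second, note that $\nu>s$ and $\mu>s/d\ge s$. Now apply (6) to $F=e^{sx}(\dot Up'-\dot U'p)$.

For the third, put $h=\dot V/V$. By (1) and (8),
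$$d\,\big(e^{sx/d}V^2h'\big)'=e^{sx/d}V^2\Big[r(b\dot U+\dot V)-\frac{V''}{V}\Big].$$
The bracket tends to $-\mu^2$ at $+\infty$. Since $\mu>s/d$, both $e^{sx/d}V^2$ and $e^{sx/d}V^2h'=e^{sx/d}(V\dot V'-V'\dot V)$ tend to zero. L'Hôpital's rule gives $h'\to\mu^2/(2d\mu-s)$, so $h=O(x)$. Since $\zeta=hV/q$, (5) yields
$$\zeta'\to\frac{\mu}{2d\mu-s}>\frac1{2d}.$$

For the fourth, put $k=\dot U/U$. Then
$$(e^{sx}U^2k')'=e^{sx}U^2(\dot U+a\dot V).$$
L'Hôpital's rule at $-\infty$ gives $k'\to0$. Since $\eta=-kU/p$, (5) gives $\eta'\to0$.

**Step 2: there is no point at which $F\le0$, $\delta\le0$ and $G>0$.**

Suppose $x_0$ is such a point. There $\eta'\le0<\zeta'$, so $\delta'(x_0)>0$. By (9), the strict inequalities
$$\delta<0,\qquad F<0,\qquad G>0$$
hold immediately to the left of $x_0$.

As long as they hold, we have $\eta'<0<\zeta'$, and hence $\delta'>0$, $F'>0$ and $G'<0$. So all three quantities move away from zero as $x$ decreases. The inequalities therefore persist on $(-\infty,x_0)$, and $G\ge G(x_0)>0$ there. This contradicts $G(-\infty)=0$.

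**Step 3: a Lyapunov function.** Put
$$\Phi=e^{-2s\zeta}G+\omega F,\qquad \omega=\frac{rb}{a}\,\frac VU\,e^{-sx-2s\eta}.\tag{11}$$
By (9) and the definition of $G$,
$$(e^{-2s\zeta}G)'=e^{-2s\zeta}\big[rbVpq\,\delta-2sd\,q^2\zeta'^2\big],\qquad \omega F'=-e^{-2s\eta}\,rbVpq\,\delta.$$
In the first formula, the terms linear in $\zeta'$ have cancelled. Hence
$$
\begin{aligned}
\Phi'={}&rbVpq\,(\zeta-\eta)\big(e^{-2s\zeta}-e^{-2s\eta}\big)-2sd\,e^{-2s\zeta}q^2\zeta'^2\\
&-\Big(\frac qV+\frac pU+s+2s\eta'\Big)\omega F.
\end{aligned}
$$
The first two terms are nonpositive because $s>0$. Where $F\ge0$ we have $\eta'\ge0$, so the third term is nonpositive too. Thus
$$\Phi'\le0\quad\text{wherever }F\ge0.\tag{12}$$

**Step 4: conclusion.** Choose $x_1$ with $G>0$ on $[x_1,\infty)$. Then $F\ge0$ on $[x_1,\infty)$. Otherwise, since $F(+\infty)=0$, this interval would contain a point with $F<0<F'$. At that point $\delta<0$ by (9), contradicting Step 2. In particular, $\Phi(x_1)>0$.

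Let
$$x_0=\inf\{x:F\ge0\text{ on }[x,\infty)\}\in[-\infty,x_1].$$

Suppose $x_0$ is finite. Then $F(x_0)=0$ and $F'(x_0)\ge0$, so $\delta(x_0)\le0$. By (12), $\Phi(x_0)\ge\Phi(x_1)>0$, so $G(x_0)>0$. This contradicts Step 2.

Hence $x_0=-\infty$, and $\Phi\ge\Phi(x_1)>0$ on $(-\infty,x_1]$. By (10), $\eta=o(|x|)$ at $-\infty$, while $p$ decays exponentially. Therefore
$$\omega F=\frac{rb}a\,V\,\frac pU\,e^{-2s\eta}p\,\eta'\to0\qquad(x\to-\infty).$$
It follows that $G>0$ near $-\infty$, that is, $\zeta'>1/(2d)$ there. Since $\eta'\to0$, we get $\delta\to-\infty$ as $x\to-\infty$. Now (9) gives $G'<0$ near $-\infty$. A positive decreasing function cannot have limit zero at $-\infty$, so this contradicts (10). ∎

*Proof of Theorem 1(i).* For $d\ge1$, the first assertion is contained in (3). Fix $d<1$, $r$ and $b$. By (2), $c\le0$ exactly when $a\ge K(d/r,b)$. The continuous function $a\mapsto\partial_dc$ is negative at $a=K$ by (3). It has no zero for $a>K$ by Proposition 5. So it is negative for all $a\ge K$.

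The second assertion follows from the first by (4). ∎

## 4. Large diffusion: proofs of Theorems 1(ii) and 2

Fix $r,a,b$ and put $\varepsilon=d^{-1/2}$. Write $U=\widehat U(V)$ along the front, so that $\widehat U$ is decreasing on $(0,1)$. Multiplying the second equation of (1) by $V'$ and integrating gives
$$\frac d2q(x)^2=c\int_{-\infty}^xq^2+r\int_{V(x)}^1v\big(1-v-b\widehat U(v)\big)\,dv.\tag{13}$$
Letting $x\to\infty$, we get
$$c\int_{\mathbb R}q^2=r\Big(b\int_0^1v\widehat U\,dv-\frac16\Big).\tag{14}$$

If $c\le0$, then (13) gives $dq^2\le r/3$. If $c\ge0$, then (13) and (14) give
$$dq^2\le2r\int_0^{V}v(b\widehat U+v-1)\,dv\le rb.$$
Since $\int q=1$, in both cases
$$\int_{\mathbb R}q^2\le\|q\|_\infty\le\sqrt{rb}\;\varepsilon.\tag{15}$$

Singular limits of the following kind go back to [9, 10]. The new point in Theorem 2(ii) is that the limit is approached from below.

**Lemma 6.** *Let $d\to\infty$.*

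(a) *If $a^2>b$, then $c\to-\infty$.*

(b) *If $a^2<b$, then $\liminf c\ge c_\infty$. Moreover $\widehat U(v)\to(1-av)\mathbf 1_{\{v<v_0\}}$ for $v\neq v_0$, where $v_0=z/a$.*

*Proof.* Take any sequence $d_n\to\infty$ along which $c_n\to\bar c\in\mathbb R$. By Helly's theorem, we may assume that $\widehat U_n$ converges pointwise to a nonincreasing function $\widehat U_\infty$.

Suppose that $V_n(x_n)\to v\in(0,1)$. By (15), $V_n(x_n+\cdot)\to v$ locally uniformly. So a subsequence of $U_n(x_n+\cdot)$ converges to a nondecreasing solution $\bar U$, with values in $[0,1]$, of
$$\bar U''-\bar c\bar U'+\bar U(1-av-\bar U)=0.\tag{16}$$

If $\widehat U_\infty$ is continuous at $v$, then $\bar U\equiv\widehat U_\infty(v)$, because the functions $\widehat U_n$ are monotone. Hence $\widehat U_\infty(v)\in\{0,1-av\}$ at every continuity point. By monotonicity, there is $v_0\in[0,1/a]$ such that $\widehat U_\infty=1-av$ on $(0,v_0)$ and $\widehat U_\infty=0$ on $(v_0,1)$.

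By (14) and (15),
$$\int_0^{v_0}v(1-av)\,dv=\frac1{6b}.\tag{17}$$
With $z=av_0\in[0,1]$, this reads $3z^2-2z^3=a^2/b$, which forces $a^2\le b$. Since $c<2$, part (a) follows.

Now let $a^2<b$. Then $0<c<2$ by (2) and Lemma 4, and (17) determines $v_0$ uniquely. This proves the convergence of $\widehat U$.

Finally, choose $x_n$ with $U_n(x_n)=(1-z)/2$. Then $V_n(x_n)\to v_0$, and the resulting solution of (16) is nonconstant. By (P3), $\bar c\ge2\sqrt{1-z}$. ∎

### Proof of Theorem 1(ii)

If $d\le s^2/(4r)$, then $c>-s$ by Lemma 4.

Let $d>s^2/(4r)$. As a function of $a$, the speed has negative derivative, is positive at $a=\sqrt b$, and tends to $-2\sqrt{dr}<-s$. So $c=-s$ at a unique point $a=K_s(d)>\sqrt b$, and the sign rule holds. By the implicit function theorem and part (i), $K_s$ is smooth and
$$K_s'=-\partial_dc/\partial_ac<0.$$

Lemma 6(a) gives $K_s(d)\to\sqrt b$ as $d\to\infty$. A finite limit of $K_s$ as $d\downarrow s^2/(4r)$ would give, by continuity, parameters with $c=-2\sqrt{dr}$. Lemma 4 excludes this. Hence $K_s$ is onto. ∎

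### Proof of Theorem 2(i)

We use two exact fronts of the type found by Rodrigo and Mimura [11]. The observation is that they occur for the same $(r,a,b)$.

Let $r=1$ and $a+b=\frac{11}3$. Put $S=(1+e^{-\ell x})^{-1}$ with $\ell>0$, so that $S'=\ell S(1-S)$.

For $(U,V)=(S,(1-S)^2)$, system (1) reduces to
$$\ell^2(1-2S)-c\ell+1-a(1-S)=0,\qquad d\ell^2(6S-2)+2c\ell+2-S-b=0.$$
These identities hold with
$$\ell^2=\frac a2,\qquad d=\frac1{3a},\qquad c=\frac{2-a}{\sqrt{2a}}.$$

For $(U,V)=(S^2,1-S)$, it reduces to
$$\ell^2(4-6S)-2c\ell+1+S-a=0,\qquad d\ell^2(2S-1)+c\ell+1-bS=0.$$
These identities hold with
$$\ell^2=\frac16,\qquad d=3b,\qquad c=\frac{5-3a}{\sqrt6}.$$

Taking $a=\frac76$ and using uniqueness of the speed proves (i). ∎

Taking $a=\frac43$ instead gives the same speed $1/\sqrt6$ at $d=\frac14$ and at $d=7$. So the uniqueness of the diffusion ratio, proved at zero speed in [1, Theorem 1.2], can also fail at positive speed.

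### Proof of Theorem 2(ii)

Throughout, $d$ is large, and constants do not depend on $d$. By Lemma 6(b), $c\ge c_\infty/2$.

**Step 1: a lower bound for $q$ near $V=v_0$.** By Lemma 6(b), the last integral in (13), as a function of $V(x)$, converges uniformly to a continuous function. The value of that function at $v_0$ is $\int_{v_0}^1v(1-v)\,dv>0$. Since $c>0$, there is $\theta>0$ such that
$$q\ge\theta\varepsilon\qquad\text{wherever }|V-v_0|\le\theta.\tag{18}$$

**Step 2: an upper bound for $\widehat U$.** Put $E=U+aV-1$. Then $p'-cp=UE$, so
$$0<p(x)=-\int_0^\infty e^{-ct}(UE)(x+t)\,dt.$$
Suppose $E(x)>0$. Since $E'\ge-a\|q\|_\infty$ and $U$ is increasing with values in $(0,1)$,
$$(UE)(x+t)\ge U(x)E(x)-a\|q\|_\infty t.$$
Hence $U(x)E(x)\le a\|q\|_\infty/c$. If also $V(x)\le v_0$, then $U(x)>1-z$. With (15), this gives
$$\widehat U(v)\le1-av+C\varepsilon\qquad(0<v\le v_0).\tag{19}$$

**Step 3: the speed lies below $c_\infty$.** Let $h=\beta\varepsilon^{2/3}$, where $\beta>0$ is fixed so that $2\sqrt{2a}\,\beta^{3/2}/\theta\le\pi/4$. Suppose, for a contradiction, that
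$$\tfrac14c^2\ge1-a(v_0+h).\tag{20}$$
Then (7) gives $w'>-w^2+a(V-v_0-h)$. So $w>0$ on the half-line $\{V\ge v_0+h\}$.

By (18), the interval $\{|V-v_0|\le h\}$ has length $L\le2h/(\theta\varepsilon)$. On this interval $w'>-w^2-\kappa^2$, where $\kappa=\sqrt{2ah}$. Equivalently,
$$\big(\arctan(w/\kappa)\big)'>-\kappa.$$
Our choice of $\beta$ gives $\kappa L\le\pi/4$. Hence $w\ge-\kappa\ge-c/4$ on this interval.

We have shown that $U\le4U'/c$ on $\{V\ge v_0-h\}$. Consequently
$$\int_{v_0-h}^1v\widehat U\,dv\le\|q\|_\infty\int_{\{V\ge v_0-h\}}U\,dx\le\frac{4\|q\|_\infty}c=O(\varepsilon).$$
Together with (17) and (19), this gives
$$\int_0^1v\widehat U\,dv\le\frac1{6b}-v_0(1-z)h+O(h^2+\varepsilon)<\frac1{6b}$$
for large $d$. This contradicts (14), since $c>0$.

So (20) fails for all large $d$, which means that
$$c^2<c_\infty^2-4a\beta\,d^{-1/3}.$$
With Lemma 6(b), this proves (ii). ∎

### Proof of Theorem 2(iii)

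For fixed $a$, the limit $c_\infty$ increases continuously from $0$ to $2$ as $b$ runs over $(a^2,\infty)$. Choose $b_0$ with $c_\infty=\sigma$. By (ii), there is $d_1$ with $c(d_1,r,a,b_0)<\sigma$.

For $b$ slightly larger than $b_0$, this inequality persists, while $c_\infty>\sigma$. Any sufficiently large $d_2$ then satisfies $c(d_2,r,a,b)>\sigma$. ∎

## 5. Proof of Theorem 3

In this section $c=0$, $(d,r)=(\rho,1)$ and $a=K(\rho,b)$.

### Parts (i) and (ii)

Let $\Omega=\{(u,v):0<v<1,\ 0<u<\widehat U(v)\}$ and $m=6ab|\Omega|$. The standing-wave identities in [1, Lemma 2.1 and proof of Theorem 1.1], which are related to those of [5], can be written as
$$\iint_\Omega u=\frac1{6a},\qquad\iint_\Omega v=\frac1{6b},\qquad \rho\,(a^2+2b-m)=b^2+2a-m.\tag{21}$$
They come from integrating $(U'^2)'$, $(V'^2)'$ and $(U'V')'$ over $\mathbb R$. We claim that
$$3\max(a,b)<m<3(ab)^{2/3}.\tag{22}$$

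For the upper bound, put $\kappa=(ab)^{1/3}$. By (21),
$$\kappa|\Omega|-\frac13=\iint_\Omega(\kappa-au-bv)<\iint_{u,v>0}(\kappa-au-bv)_+=\frac{\kappa^3}{6ab}=\frac16.$$
The inequality is strict because $\kappa<b$, so the integrand is negative on the part of $\Omega$ near $(0,1)$. Hence $|\Omega|<1/(2\kappa)$, which is the upper bound.

For the lower bound, use $bU+V-1=\rho V''/V$ and integrate by parts, as in [2, Proposition 2.8]:
$$b|\Omega|-\frac12=\int_{\mathbb R}(bU+V-1)\,q\,dx=-\rho\int_{\mathbb R}\frac{qq'}V=\frac\rho2\int_{\mathbb R}\frac{q^3}{V^2}>0.$$
The boundary terms vanish by (P1) and (5). Thus $m>3a$. Exchanging the species gives $m>3b$.

By the AM–GM inequality, $a^2+2b>3(ab)^{2/3}$. So for $a\ne b$, the function $m\mapsto(b^2+2a-m)/(a^2+2b-m)$ is strictly monotone on the closure of the interval (22). Now (21) proves (i).

For (ii), put $P(t)=\rho t^2+(1-3\rho)t$ and $N=b^2-2\rho b$. The last identity in (21) becomes
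$$N=P(a)+(1-\rho)(m-3a).$$
By AM–GM, $3(ab)^{2/3}\le\frac32a+\frac32a+\frac49b^2$. So (22) gives $0<m-3a<\frac49b^2$. It follows that $P(a)<N$, and that
$$P(\tfrac95a)=\tfrac95P(a)+\tfrac{36}{25}\rho a^2>N+\rho\Big(\tfrac45(b^2-2b)+\tfrac{36}{25}a^2\Big)>N.$$
Hence $a<K^+<\frac95a$. ∎

### Part (iii)

The linearization at the standing front is
$$\mathcal L(f,g)=\big(f''+(1-2U-aV)f-aUg,\ \ \rho g''+(1-2V-bU)g-bVf\big).$$
We use two facts from [2, Proposition 2.2 and Theorem 1.3]:

- The kernel of $\mathcal L^*$ is spanned by $(\phi,-\psi)$, where $\phi,\psi>0$ decay exponentially together with their derivatives.
- The ratio $\phi/p$ is a strictly decreasing function of $U$, and $\psi/q$ is a strictly decreasing function of $V$.

Put
$$A=a\int\phi UV,\qquad B=b\int\psi UV,\qquad R=\rho\int\psi V''.$$
Differentiate (1) along the surface $a=K(\rho,b)$ and pair with $(\phi,-\psi)$. This gives $X=R/A$ and $Y=B/A$.

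Direct computation shows that
$$\mathcal L(U,0)=-(U^2,bUV),\qquad\mathcal L(0,V)=-(aUV,V^2),\qquad\mathcal L(xU',xV')=2(U'',\rho V'').$$
Pairing these with $(\phi,-\psi)$ yields
$$\int\phi U^2=B,\qquad\int\psi V^2=A,\qquad\int\phi U''=R.$$
Multiplying the two equations of (1) by $\phi$ and $\psi$ respectively then gives
$$\int\phi U=\int\psi V=A+B-R.$$

The function $t(2-3t)$ has integral zero on $(0,1)$ and changes sign once, from positive to negative. So its integral against a strictly decreasing weight is positive. Taking the weights $\phi/p$ and $\psi/q$, we get
$$0<\int\phi U(2-3U)=2A-B-2R,\qquad 0<\int\psi V(2-3V)=2B-A-2R.$$
These are the inequalities $X<1-Y/2$ and $X<Y-\frac12$. Together with $X>0$, they imply $X<\frac12$ and $\frac12<Y<2$.

Optimality follows from the mean value theorem in logarithmic variables:

- The limits $K\to b^2$ as $\rho\to0$ and $K\to\sqrt b$ as $\rho\to\infty$ give $\sup Y=2$ and $\inf Y=\frac12$.
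- Since $\log K$ is bounded in $\rho$ for fixed $b$, we have $\inf X=0$.
- For fixed $\rho$ and $b\to\infty$, (21) and (22) give $\rho a^2-b^2=o(a^2+b^2)$. Thus $K/b\to\rho^{-1/2}$, in agreement with [6], and so $\sup X=\frac12$. ∎

## References

1. S. Ma, D. Xiao, M. Zhou, *Propagation direction of bistable traveling fronts in the Lotka–Volterra competition–diffusion system*, arXiv:2608.20795.
2. C. Kenne, *Monotonicity of the propagation speed with respect to the diffusion in a Lotka–Volterra competition-diffusion system*, arXiv:2608.27431.
3. E. O. Alzahrani, F. A. Davidson, N. Dodds, *Reversing invasion in bistable systems*, J. Math. Biol. 65 (2012).
4. K.-I. Nakamura, T. Ogiwara, *Propagation speed of traveling waves for diffusive Lotka–Volterra system with strong competition*, arXiv:2510.14311.
5. J.-S. Guo, Y.-C. Lin, *The sign of the wave speed for the Lotka–Volterra competition-diffusion system*, Commun. Pure Appl. Anal. 12 (2013).
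6. L. Girardin, G. Nadin, *Travelling waves for diffusive and strongly competitive systems: relative motility and invasion speed*, European J. Appl. Math. 26 (2015).
7. S. Ma, D. Xiao, M. Zhou, *Sharp thresholds for linear determinacy and zero wave speed in Lotka–Volterra competition–diffusion systems*, arXiv:2610.16748.
8. Y. Kan-on, *Parameter dependence of propagation speed of travelling waves for competition-diffusion equations*, SIAM J. Math. Anal. 26 (1995).
9. Y. Hosono, M. Mimura, *Singular perturbation approach to traveling waves in competing and diffusing species models*, J. Math. Kyoto Univ. 22 (1982).
10. E. O. Alzahrani, F. A. Davidson, N. Dodds, *Travelling waves in near-degenerate bistable competition models*, Math. Model. Nat. Phenom. 5 (2010).
11. M. Rodrigo, M. Mimura, *Exact solutions of a competition-diffusion system*, Hiroshima Math. J. 30 (2000).
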